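# A short proof of the pinning theorem for the cut metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pinning theorem of Coja-Oghlan and Hahn-Klimroth concerns limit objects of discrete probability distributions. It says that reweighting at a few random coordinates decomposes any such object into pieces that are close to point masses in the cut metric. We prove it from one conditional expectation identity and the orthogonality of martingale increments. The proof also lowers the number of pins from $64\varepsilon^{-8}\log|\Omega|$ to $\varepsilon^{-5}$, for every alphabet $\Omega$. Two separate complements give the optimal rate of approximation by the pinned mixture and show that the exponent in our bound for the pieces is best possible.

## 1. Introduction

### Definitions

We follow [1]. Let $\Omega$ be a finite nonempty set. Let $\mathcal S$ be the space of measurable maps $\sigma:[0,1]\to\mathcal P(\Omega)$, $x\mapsto\sigma_x$, modulo null sets, with the $L^1$ metric. A *law* is a Borel probability measure on $\mathcal S$.

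Call $A=X\times\{\omega\}$ a *strip* if $X\subset[0,1]$ is measurable and $\omega\in\Omega$, and write $\sigma(A)=\int_X\sigma_x(\omega)\,dx$. The *cut distance* of two laws is
$$
D(\mu,\nu)=\inf_{\gamma,\varphi}\ \sup_{S,A}\ \left|\int_S\big(\sigma(A)-(\sigma'\circ\varphi)(A)\big)\,d\gamma(\sigma,\sigma')\right|.
$$
Here $\gamma$ ranges over couplings of $\mu$ and $\nu$, $\varphi$ over measure-preserving bijections of $[0,1]$, $S$ over measurable subsets of $\mathcal S^2$, and $A$ over strips.

Let $\bar\mu$ be the point mass at the mean $\int\sigma\,d\mu(\sigma)\in\mathcal S$. The law $\mu$ is *$\varepsilon$-extremal* if $D(\mu,\bar\mu)<\varepsilon$.

To *pin* $t\ge0$ coordinates of $\mu$, draw $x_1,\dots,x_t\in[0,1]$ uniformly and independently. Then draw $\tau\in\Omega^t$ with probability $z(\tau)$ and form the law $\mu_t$, where
$$
z(\tau)=\int\prod_{i=1}^t\sigma_{x_i}(\tau_i)\,d\mu(\sigma),
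\qquad
d\mu_t(\sigma)=\frac1{z(\tau)}\prod_{i=1}^t\sigma_{x_i}(\tau_i)\,d\mu(\sigma).
\tag{1}
$$
The *pinned mixture* is
$$
\mu_{\downarrow t}=\mathbb E[\,\overline{\mu_t}\mid x_1,\dots,x_t\,],
$$
a law with at most $|\Omega|^t$ atoms. The following is the main technical result of [1], where $\mu_t$ is denoted $\mu_{\hat\tau\downarrow t}$.

**Theorem 1 (pinning theorem [1, Theorem 1.12]).** *Let $0<\varepsilon<1$ and let $\mu$ be a law. Draw an integer $0\le\theta\le64\varepsilon^{-8}\log|\Omega|$ uniformly and independently of everything else. Then*
$$
\mathbb P[\mu_\theta\text{ is }\varepsilon\text{-extremal}]\ge1-\varepsilon
\qquad\text{and}\qquad
\mathbb E\,D(\mu,\mu_{\downarrow\theta})<\varepsilon.
\tag{2}
$$

In [1], laws at distance zero are identified. Our upper bounds hold for every representative, so they cover that formulation.

### Previous proofs

To my knowledge, the only proof of Theorem 1 in the literature is the one in [1]. It has four stages.

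1. Approximate $\mu$ by a distribution on a finite cube. This uses a sampling theorem, which rests on the weak regularity lemma.
2. Make most pairs of coordinates nearly independent, using entropy and Pinsker's inequality.
3. Convert near-independence of pairs into a cut distance bound.
4. Return to $\mu$ by proving that pinning is continuous in the cut metric. This takes five lemmas, together with compactness of the space of laws and continuity of products.

Stage 2 is the finite pinning lemma, due in various forms to Montanari [2], Raghavendra and Tan [3], and Coja-Oghlan, Krzakala, Perkins and Zdeborová [4]. Its simplest proofs known to me are the entropy argument of [3] and the variance argument of Barak, Raghavendra and Steurer [5]. See [6] for a recent account and refinements, and [7] for the optimality of the bound on pair correlations. Both arguments estimate the effect of one coordinate on another and then average over pairs. Even if adapted directly to laws, they would still need stage 3.

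### What is new

We prove the following stronger statement.

**Theorem 2.** *For every finite alphabet and every law $\mu$,*
$$
\sum_{t\ge0}\mathbb E\big[D(\mu_t,\overline{\mu_t})^4\big]\le1
\qquad\text{and}\qquad
\sum_{t\ge0}\mathbb E\big[D(\mu,\mu_{\downarrow t})^4\big]\le1.
\tag{3}
$$
*Consequently, for $0<\varepsilon<1$, the bounds (2) hold whenever $\theta$ is independent and uniform on $\{0,\dots,N-1\}$ with $N\ge\varepsilon^{-5}$.*

Two ideas are borrowed. Pinning is Bayesian conditioning, a viewpoint taken in [2] and by El Alaoui and Montanari [8]. The squared norm of the conditional mean is, up to sign and a constant, the variance potential of [5].

The simplification is identity (5) below, which tests a strip against the next observation. It bounds the discrepancy of every strip directly by the next increment of the conditional mean. It replaces both the estimate for pairs of coordinates and the conversion to the cut metric. Since it holds for arbitrary laws, stages 1 and 4 disappear as well.

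**Section 2 is the entire proof of Theorems 1 and 2.** Sections 3 and 4 concern optimal rates and are not used in it.

## 2. The proof

Regard each $\sigma\in\mathcal S$ as a probability density on $[0,1]\times\Omega$, with respect to Lebesgue measure times counting measure. Let $\|\cdot\|$ be the $L^2$ norm on this space. Since $0\le\sigma\le1$, we have $\|\sigma\|\le1$. Since a strip $A$ has measure at most one, $f(A):=\int_Af$ satisfies $|f(A)|\le\|f\|$ for every $f\in L^2$.

**Pinning is conditioning.** Draw $\sigma$ from $\mu$. Given $\sigma$, draw $Y_i=(x_i,\tau_i)$, $i\ge1$, independently from the density $\sigma$. The $x_i$ are then independent, uniform, and independent of $\sigma$. Given $x_1,\dots,x_t$, the vector $(\tau_1,\dots,\tau_t)$ has distribution $z$. By Bayes' formula, the law $\mu_t$ in (1) is the conditional law of $\sigma$ given $Y_1,\dots,Y_t$.

Write $\mathbb E_t$ for expectation given $Y_1,\dots,Y_t$, and put $m_t=\mathbb E_t\sigma$. Thus $\overline{\mu_t}=\delta_{m_t}$. The martingale increments $\Delta_t=m_{t+1}-m_t$ are orthogonal, so for every $T$,
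$$
\sum_{t<T}\mathbb E\|\Delta_t\|^2=\mathbb E\|m_T\|^2-\|m_0\|^2\le1.
\tag{4}
$$

**The identity.** Fix a strip $A$ and let $Z=\sigma(A)-m_t(A)$. Then
$$
\boxed{\ \mathbb E_t[Z^2]
=\mathbb E_t[\sigma(A)\,Z]
=\mathbb E_t[\mathbf 1_A(Y_{t+1})\,Z]
=\mathbb E_t[\mathbf 1_A(Y_{t+1})\,\Delta_t(A)].\ }
\tag{5}
$$
The first equality holds because $\mathbb E_tZ=0$. The second holds because, given $\sigma,Y_1,\dots,Y_t$, the point $Y_{t+1}$ falls in $A$ with probability $\sigma(A)$. The third holds because $\mathbb E_{t+1}Z=\Delta_t(A)$.

The right side of (5) is at most $\mathbb E_t\|\Delta_t\|$, whatever $A$ is. By Cauchy–Schwarz,
$$
\sup_A\ \mathbb E_t|\sigma(A)-m_t(A)|\ \le\ w_t:=\big(\mathbb E_t\|\Delta_t\|^2\big)^{1/4}.
\tag{6}
$$

**The coupling.** Given $Y_1,\dots,Y_t$, the pair $(\sigma,m_t)$ couples $\mu_t$ with $\overline{\mu_t}$. Given only $x_1,\dots,x_t$, the same pair couples $\mu$ with $\mu_{\downarrow t}$. Use these couplings and $\varphi=\mathrm{id}$ in the definition of $D$. Then (6) gives
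$$
D(\mu_t,\overline{\mu_t})\le w_t,
\qquad
D(\mu,\mu_{\downarrow t})\le\mathbb E[w_t\mid x_1,\dots,x_t].
$$
By (4), $\sum_t\mathbb E w_t^4\le1$. Together with Jensen's inequality, this proves (3).

If $\theta$ is uniform on $N\ge\varepsilon^{-5}$ values, then (3) and the inequalities of Markov and Jensen give
$$
\mathbb P\big[D(\mu_\theta,\overline{\mu_\theta})\ge\varepsilon\big]\le\frac1{N\varepsilon^4}\le\varepsilon,
\qquad
\mathbb E\,D(\mu,\mu_{\downarrow\theta})\le N^{-1/4}<\varepsilon.
$$
This proves Theorem 2. In Theorem 1 we have $N>64\varepsilon^{-8}\log|\Omega|>\varepsilon^{-5}$ if $|\Omega|\ge2$. If $|\Omega|=1$, then $\mathcal S$ is a single point and all distances vanish. ∎

*Measure-theoretic conventions.* Definition (1) requires a jointly measurable version of $(\sigma,x)\mapsto\sigma_x$. Take the limit of the averages of $\sigma$ over the dyadic intervals containing $x$, and the uniform distribution where no limit exists. In (6), it suffices to let $X$ range over finite unions of rational intervals, because $|\sigma(A)-\sigma(A')|$ is at most the measure of $A\triangle A'$ for every $\sigma$. Hence one null set serves for all strips.

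## 3. Complement: the optimal rate for the mixture

For the second assertion of Theorem 1, a fixed number $O(\varepsilon^{-2})$ of pins suffices.

**Theorem 3.** *For every law $\mu$ and every $t\ge1$,*
$$
\mathbb E\,D(\mu,\mu_{\downarrow t})\le5/\sqrt t.
$$
*For every $t\ge1$, some law with $|\Omega|=2$ satisfies $D(\mu,\mu_{\downarrow t})\ge1/(16\sqrt t)$ almost surely.*

For a fixed alphabet, pinning therefore achieves error $\varepsilon$ with $2^{O(\varepsilon^{-2})}$ atoms. This matches the number of parts in the Frieze–Kannan regularity lemma [9], which Conlon and Fox [10] showed to be optimal.

We use two standard inequalities [11, Lemma 6.3 and Theorem 4.12]. Their use for sampling in the cut norm goes back to Rudelson and Vershynin [12]. Let $e_1,\dots,e_t$ be independent uniform signs, independent of the $x_i$. For a countable, uniformly bounded family $\mathcal F$ of measurable functions on $[0,1]$, and a bounded set $Q\subset\mathbb R^t$,
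$$
\mathbb E\sup_{f\in\mathcal F}\Big|\sum_i\Big(f(x_i)-\int f\Big)\Big|^2\le4\,\mathbb E\sup_{f\in\mathcal F}\Big|\sum_ie_if(x_i)\Big|^2,
$$
$$
\mathbb E\sup_{a\in Q}\Big|\sum_ie_i|a_i|\Big|^2\le4\,\mathbb E\sup_{a\in Q}\Big|\sum_ie_ia_i\Big|^2.
$$

**Proof of the upper bound.** Let $k_{y,\omega}\in L^2(\mu)$ be the function $\sigma\mapsto\sigma_y(\omega)$. With $G$ ranging over the unit ball of the separable space $L^2(\mu)$, put
$$
R_\omega=\sup_G\left|\int_0^1|\langle G,k_{y,\omega}\rangle|\,dy-\frac1t\sum_{i=1}^t|\langle G,k_{x_i,\omega}\rangle|\right|.
$$
The two inequalities give
$$
\sum_\omega\mathbb ER_\omega^2
\le\frac{16}{t^2}\sum_\omega\mathbb E\Big\|\sum_ie_ik_{x_i,\omega}\Big\|_{L^2(\mu)}^2
=\frac{16}{t}\,\mathbb E\|\sigma\|^2\le\frac{16}t.
$$
Hence $\mathbb E\max_\omega R_\omega\le4/\sqrt t$.

Now condition on $x_1,\dots,x_t$ and use the coupling $(\sigma,m_t)$. Fix an event $S$ for this pair and a strip $A=X\times\{\omega\}$. Set
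$$
g=\mathbf 1_S-\mathbb P[S\mid\tau_1,\dots,\tau_t],
\qquad h(y)=\mathbb E[g\,\sigma_y(\omega)].
$$
Then $|g|\le1$, and $h(y)=\langle G,k_{y,\omega}\rangle$ for $G=\mathbb E[g\mid\sigma]$. Moreover,
$$
\big|\mathbb E[\mathbf 1_S(\sigma(A)-m_t(A))]\big|
=\big|\mathbb E[g\,\sigma(A)]\big|
\le\int_0^1|h|
\le R_\omega+\frac1t\sum_i|h(x_i)|.
$$
The variable $g$ is orthogonal to all functions of $\tau_1,\dots,\tau_t$. Therefore $h(x_i)=\mathbb E[g\xi_i]$, where $\xi_i=\sigma_{x_i}(\omega)-\mathbf 1\{\tau_i=\omega\}$.

Given $\sigma$, the $\xi_i$ are independent and centred, so they are orthogonal. Their norms are at most one, so Bessel's inequality gives $\sum_ih(x_i)^2\le1$. Consequently
$$
D(\mu,\mu_{\downarrow t})\le\max_\omega R_\omega+t^{-1/2}.
$$
Averaging over the $x_i$ proves the bound.

**Proof of the lower bound.** Let $\Omega=\{0,1\}$, $a=1/(4\sqrt t)$ and $\sigma_x(1)\equiv\frac12+as$, where $s$ is a uniform sign. Then $(m_t)_x(1)\equiv\frac12+aM$, where $M=\mathbb E[s\mid\tau_1,\dots,\tau_t]$ has mean zero.

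The number $\mathbb E|M|$ is the total variation distance between the two distributions $\mathrm{Bernoulli}(\frac12\pm a)^{\otimes t}$. Their Hellinger affinity is $(1-4a^2)^{t/2}$, so
$$
\mathbb E|M|\le\sqrt{1-(1-4a^2)^t}\le\tfrac12.
$$
Under any coupling and any $\varphi$, the event $\{s=1\}$ and the strip $[0,1]\times\{1\}$ have discrepancy at least $a(\frac12-\mathbb EM_+)\ge a/4$. ∎

## 4. Complement: the exponent four is optimal

**Theorem 4.** *For every integer $L\ge2048$ there is a law with $|\Omega|=2$ such that*
$$
\sum_{t\ge0}\mathbb P\left[D(\mu_t,\overline{\mu_t})\ge\frac1{200\sqrt L}\right]\ge\frac{L^2}{10^4}.
$$
*Hence, for $0<p<4$, the sum $\sum_t\mathbb E[D(\mu_t,\overline{\mu_t})^p]$ has no bound uniform in $\mu$.*

This concerns the first inequality in (3). We do not claim that its consequence $N=\lceil\varepsilon^{-5}\rceil$ is optimal.

**Proof.** We superpose $L$ signals of strength $\eta=L^{-1/2}$ that are learned one after another.

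*Construction.* Let $k_1,\dots,k_L$ be integers, chosen below. Split $[0,1]$ into equal intervals indexed by the tuples $(a^j,b^j)_{j\le L}$ with $a^j\in\mathbb F_2^{k_j}$ and $b^j\in\{\pm1\}$. For $u\in\mathbb F_2^{k_j}$, let $\chi_j^u$ equal $b^j(-1)^{u\cdot a^j}$ on the corresponding interval.

Take independent uniform vectors $U_j\in\mathbb F_2^{k_j}$, and let $\mu$ be the law of
$$
\sigma_x(\omega)=\frac12+\frac\omega4\sin\Big(\eta\sum_{j=1}^L\chi_j^{U_j}(x)\Big),\qquad\omega\in\{\pm1\}.
$$
For uniform $x$, the $\chi_j^u(x)$ are uniform signs. They are pairwise independent for fixed $j$, and the families for different $j$ are independent. Thus the strip $A_{j,u}=\{\chi_j^u=1\}\times\{1\}$ satisfies
$$
\sigma(A_{j,u})=\tfrac14+\beta\,\mathbf 1\{U_j=u\},
\qquad
\beta=\tfrac18\sin\eta\,\cos^{L-1}\eta\ge\eta/32.
\tag{7}
$$
Let $p=\mu_t(U_j=u)$. Test this strip against the event $\{U_j=u\}$ and its complement. For every real $c$ we have $\max\{p|\beta-c|,(1-p)|c|\}\ge\beta p(1-p)$. This covers every choice of $\varphi$, so
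$$
D(\mu_t,\overline{\mu_t})\ge\beta p(1-p).
\tag{8}
$$

Set $n_0=0$. Given $n_{j-1}$, put $k_j=n_{j-1}+j+10$. By (7) and Chebyshev's inequality, the empirical frequencies of the strips in $n$ observations identify $(U_1,\dots,U_j)$ with error probability at most $\sum_{i\le j}2^{k_i}/(n\beta^2)$. This bound does not involve the later $k_i$. Choose $n_j>n_{j-1}+L$ so that the resulting estimate $V_j$, based on the first $n_j-L$ observations, has error probability at most $\eta/1000$. Let $V_0$ be the empty estimate.

*Fixing the coordinates.* Fix $j$. With probability at least $1-2^{-10}-\frac15>\frac12$, the sequence $(x_s)_{s\ge1}$ has both of the following properties.

- For every $i$, the $a^i$-components of $x_1,\dots,x_{n_{i-1}}$ are linearly independent.
- The conditional error probabilities of $V_{j-1}$ and $V_j$ are at most $\eta/100$.

Condition on such a sequence. This leaves the posteriors $\mu_t$ unchanged, since later coordinates are independent of $(\sigma,Y_1,\dots,Y_t)$. For $t\ge n_{j-1}$, consider the martingales
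$$
p_t(u)=\mu_t(U_j=u),
\qquad
r_t=\mu_t\big((U_1,\dots,U_{j-1})\ne V_{j-1}\big).
$$
At time $n_{j-1}$ the likelihood depends on $U_j$ through only $n_{j-1}$ linear forms. So at that time $p_t(u)\le2^{n_{j-1}-k_j}<\frac12$ for all $u$.

*The posterior moves slowly.* The signs $\chi_i^{U_i}(x_s)$ with $i>j$ and $s\le n_j$ are independent and uniform, and independent of $U_1,\dots,U_j$. Let $n_{j-1}\le t<n_j$. Given $U_1,\dots,U_j$ and $\tau_1,\dots,\tau_t$, the probability that $\tau_{t+1}=\omega$ is therefore
$$
W=\frac12+\frac\omega4\cos^{L-j}\eta\ \sin\Big(\eta\sum_{i\le j}\chi_i^{U_i}(x_{t+1})\Big)\in\left[\tfrac14,\tfrac34\right].
$$
Obtain $W_0$ by deleting the term $i=j$ and substituting $V_{j-1}$ for $(U_1,\dots,U_{j-1})$. Then $W_0$ is known at time $t$, and $\mathbb E_t|W-W_0|\le\eta/4+r_t/2$. On the event $\tau_{t+1}=\omega$, Bayes' formula gives
$$
|p_{t+1}(u)-p_t(u)|
=\frac{\big|\mathbb E_t[(\mathbf 1\{U_j=u\}-p_t(u))(W-W_0)]\big|}{\mathbb E_tW}
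\le\eta+2r_t.
\tag{9}
$$

*Counting times.* Let $\rho$ be the first $t\ge n_{j-1}$ with $r_t>\eta$ or $t=n_j$. Let $T$ be the first $t\ge n_{j-1}$ at which $p_t(u)\ge\frac12$ for some $u$, and let $u^*$ be the first such $u$ in a fixed order. Doob's maximal inequality gives $\mathbb P[\rho<n_j]\le0.01$. The accuracy of $V_j$ and Markov's inequality give $\mathbb P[T>n_j-L]\le2\eta/100\le0.01$.

Put $M_k=p_{(T+k)\wedge\rho}(u^*)-p_T(u^*)$ on $\{T<\rho\}$, and $M_k=0$ otherwise. By (9), this martingale has increments of size at most $3\eta$. For $K=\lfloor L/2048\rfloor$, the maximal inequality gives
$$
\mathbb P\Big[\max_{k\le K}|M_k|\ge\tfrac18\Big]\le64\cdot9\eta^2K<0.3.
$$
With probability greater than $\frac12$, none of these three exceptional events occurs. In that case $p_T(u^*)\le\frac12+3\eta\le\frac58$, by (9) and $T>n_{j-1}$. Hence $p_t(u^*)\in[\frac38,\frac34]$ for $T\le t\le T+K$. At each of these $K+1$ times, (8) gives
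$$
D(\mu_t,\overline{\mu_t})\ge3\beta/16\ge\eta/200.
$$
Removing the conditioning, the expected number of such times in $(n_{j-1},n_j]$ is at least $(K+1)/4\ge L/10^4$. Summing over the $L$ disjoint intervals proves the theorem. ∎
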